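\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{proof}{\noindent{\sl Proof.}~}{\hfill$\Box$\medskip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf Long-Time Asymptotics and a Painlev\'e Crossover\\[3pt]
for an Impenetrable Bose Gas\\[3pt]
with Open Boundary Conditions}

\vspace{25pt}
\underline{Abstract}
\end{center}

We determine the long-time behaviour of
$\langle\psi(x_1,0)\psi^\dagger(x_2,t)\rangle_T$ for an impenetrable Bose gas
on a half-line. For every Robin boundary condition and every $T\ge0$ we prove
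that the thermodynamic limit exists and is given by a Fredholm minor and by a
convergent form factor series. For $T>0$, nonzero chemical potential and a wall
without bound state, we find the asymptotics for $x_1,x_2=O(\sqrt t\,)$, with
all constants and a uniform error bound. They are governed by a Painlev\'e~V
function of $x_1x_2/2t$. At fixed positions we obtain the decay laws
$t^{-1/2}$, $t^{-3/2}$ and $t^{-1}$, or an undamped oscillation, according to
the wall and the temperature, each with its exact amplitude.

\section{Introduction}

Most exact results on the dynamics of integrable gases concern a ring or the
infinite line. A reflecting wall can preserve integrability, but it destroys
translation invariance. A two-point function then depends on both positions
and on the time separately.

For the impenetrable Bose gas without boundary, A.~Lenard \cite{Le} expressed
the equal-time field correlation function as a Fredholm minor, and
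V.E.~Korepin and N.A.~Slavnov \cite{KS} included the time dependence.
A.R.~Its et al.\ \cite{IIKV} found the exponential decay at large time and
distance for $T>0$. That analysis has recently been sharpened and extended in
\cite{GKM,GKMW,Ga}. For Neumann and Dirichlet walls, T.~Kojima \cite{K1} wrote
the equal-time ground state correlation function as a Fredholm minor of the
kernel
\begin{equation}\label{sine}
K_a(v,v')=\frac1\pi\left(\frac{\sin(v-v')}{v-v'}+(-1)^a\,
\frac{\sin(v+v')}{v+v'}\right),\qquad a=0,1 .
\end{equation}
In \cite{K2} he obtained, for the same two walls, Fredholm determinant formulae
for
\[
G(x_1,x_2,t)=\langle\psi(x_1,0)\psi^\dagger(x_2,t)\rangle_T ,
\]
and in \cite{K3} he related the Neumann case with $x_1=0$ to integrable
differential equations. J.~Settino et al.\ \cite{SLPM} and O.I.~P\^a\c{t}u
\cite{Pa} later gave determinant formulae for a gas in an arbitrary confining
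potential.

We know of no derivation of the long-time behaviour of $G$ in the presence of a
wall. The closest results concern spin chains. J.~Stolze et al.\ \cite{SNM}
found numerical evidence for a $t^{-3/2}$ law near the end of the XX chain at
finite temperature. At $T=0$, boundary exponents have been predicted by
effective field theory; see I.S.~Eli\"ens et al.\ \cite{ERXP}.

In this paper we allow any boundary parameter $h_0$, and we carry the analysis
from the determinant to its asymptotics. Put $a=0$ for the Neumann wall $h_0=0$
and $a=1$ otherwise, and let $h$ be the chemical potential. Our main result is
Theorem~\ref{main}. It states that for $T>0$, $h\neq0$, $0\le h_0\le\infty$ and
large $x_1,x_2=O(\sqrt t\,)$, the leading term of $G$ is
\[
\frac{e^{i\pi(2a+1)/4}}{(1+e^{h/T})\sqrt{\pi t}}\;
e^{-iht-i(x_1^2+x_2^2)/4t}\;\mathcal A(x_1)\,\mathcal A(x_2)\;
\Phi_a\!\left(\frac{x_1x_2}{2t}\right).
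\]
The amplitude $\mathcal A$ is explicit. It decays exponentially, and it also
oscillates when $h>0$. The crossover function is
\begin{equation}\label{Phi}
\Phi_a(s)=\det(1+\gamma K_a)\,\bigl[(1+\gamma K_a)^{-1}\tau_a\bigr](s),
\qquad \gamma=\frac1{\sinh^2(h/2T)},
\end{equation}
where $K_a$ acts on $(0,s)$, $\tau_0=\cos$ and $\tau_1=\sin$. Thus the kernel
(\ref{sine}) of the static ground state problem also controls the dynamics at
positive temperature. The approach to the final power law takes place on the
scale $t\sim x_1x_2$, long after a thermal particle has returned from the wall.
The case of fixed $x_1,x_2$ is settled for all $h_0$ and all $T\geq0$ in
Theorem~\ref{fixed}. We do not treat the regime $x_1,x_2\sim t$.

The paper is arranged as follows. Section 2 defines the model and $G$.
Section 3 introduces the form factors. Section 4 gives the Fredholm minor and
the form factor series. In Section 5 we evaluate the form factors far from the
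wall, and in Section 6 we sum the series and obtain the main theorem. Section 7
treats fixed positions.

\section{Formulation}

This section fixes the model and the notation.
Let $h_0\in\mathbb R\cup\{\infty\}$, and let $A_L=-d^2/dy^2$ on $(0,L)$ with
\[
e'(0)=h_0\,e(0),\qquad e'(L)=-h_0\,e(L).
\]
The value $h_0=\infty$ is the Dirichlet condition. Let $e_j$ be real
orthonormal eigenfunctions, with eigenvalues $E_j$. Following Girardeau
\cite{Gi}, the eigenstates $|J\rangle$ of the impenetrable gas are labelled by
finite sets $J$ of indices. With $N=|J|$, their wave functions and energies are
\begin{equation}\label{wave}
\Psi_J(z_1,\dots,z_N)=\frac1{\sqrt{N!}}\prod_{l<l'}\sgn(z_{l'}-z_l)\,
\det_{j\in J,\;l\le N}\bigl(e_j(z_l)\bigr),\qquad
E_J=\sum_{j\in J}(E_j-h).
\end{equation}
The product of signs maps antisymmetric functions unitarily onto symmetric
ones. Hence these states are an orthonormal basis of the Bose Fock space for
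every $h_0$. The Bose field acts by
$(\psi(x)\Psi)(z_1,\dots,z_N)=\sqrt{N+1}\,\Psi(x,z_1,\dots,z_N)$.

We use the grand canonical ensemble throughout. (In \cite{K2} the density is
fixed, and the Fermi weight is introduced by the usual argument of statistical
mechanics.) For $T>0$, $h\in\mathbb R$ and $0<\Im t<1/T$ set
\begin{equation}\label{GL}
G_L(x_1,x_2,t)=\frac1Z\sum_{J,I}e^{-E_J/T+it(E_I-E_J)}
\langle J|\psi(x_1)|I\rangle\langle I|\psi^\dagger(x_2)|J\rangle,\qquad
Z=\sum_Je^{-E_J/T}.
\end{equation}
For $T=0$ we assume $h>0$ and take the limit $T\to0$ of (\ref{GL}) at fixed
$L$. For real $t>0$ we define
\begin{equation}\label{G}
G(x_1,x_2,t)=\lim_{\epsilon\downarrow0}\ \lim_{L\to\infty}
G_L(x_1,x_2,t+i\epsilon).
\end{equation}

The generalized eigenfunctions on the half-line are
\[
\varphi_k(y)=c(k)e^{iky}+c(-k)e^{-iky},\qquad
c(k)=\frac12\ \ (h_0=0),\qquad c(k)=\frac1{2ik}+\frac1{2h_0}\ \ (h_0\ne0).
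\]
They are even and entire in $k$. The spectral measure on $k>0$ is
\[
d\rho(k)=\frac{dk}{2\pi c(k)c(-k)}
=\frac2\pi\,dk\ \ (h_0=0),\qquad
d\rho(k)=\frac2\pi\,\frac{k^2\,dk}{1+k^2/h_0^2}\ \ (h_0\ne0).
\]
For $h_0<0$ there is also a bound state, and $\rho$ has an atom of mass
$2|h_0|^3$ at $k=ih_0$. We write
\[
q=\sqrt h,\qquad \kappa=\Im q\ge0,\qquad
\vartheta(k)=\frac1{1+e^{(k^2-h)/T}},
\]
with $q>0$ for $h>0$. At $T=0$, $\vartheta$ is the indicator function of
$k^2<h$. For $T>0$ it is holomorphic in the strip $|\Im k|<\delta_0$, where
$\delta_0=\Im\sqrt{h+i\pi T}>\kappa$, and it has Gaussian decay there.

Fix $0<\eta<\delta_0$, with $\eta=1$ at $T=0$. Let $\Gamma$ run along a segment
from $0$ to $(1+i)\eta$ and then horizontally to $+\infty+i\eta$. Define the
particle and hole measures
\[
d\mu(p)=(1-\vartheta(p))\,e^{it(p^2-h)}d\rho(p),\qquad
d\nu(k)=\vartheta(k)\,e^{-it(k^2-h)}d\rho(k).
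\]
For $T>0$ we place their continuous parts on $\Gamma$ and on the conjugate
contour $\overline\Gamma$, respectively. For $T=0$ we place them on $q+\Gamma$
(with $\vartheta=0$) and on $[0,q]$ (with $\vartheta=1$). Atoms stay where they
are. Both measures are finite for $t>0$. Finally set
\begin{equation}\label{kernels}
\begin{gathered}
\Theta(y,z)=\int\varphi_k(y)\varphi_k(z)\,\vartheta(k)\,d\rho(k),\\
U(y,z)=\int\varphi_p(y)\varphi_p(z)\,d\mu(p),\qquad
W(y,z)=\int\varphi_k(y)\varphi_k(z)\,d\nu(k).
\end{gathered}
\end{equation}
The kernel $\Theta$ is entire in $y$ and $z$.

Below, $C$ denotes constants that may depend on $T,h,h_0$ and on the stated
ranges of the variables. They never depend on the number $m$ of holes.

\section{Form Factors}

Here we compute the form factors in the box and define their thermal
counterparts on the half-line. We begin with a classical identity.

\begin{lem}\label{border}
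Let $K$ be a bounded kernel on a space $\Omega$ with a finite complex measure.
Let $\mathsf a_{ij}$ be numbers and $\mathsf b_i,\mathsf c_j$ bounded functions,
$1\le i,j\le r$. The series
\[
\sum_{n\ge0}\frac{(-\zeta)^n}{n!}\int_{\Omega^n}
\det\begin{pmatrix}\mathsf a_{ij}&\mathsf b_i(z_{l'})\\
\mathsf c_j(z_l)&K(z_l,z_{l'})\end{pmatrix}dz_1\cdots dz_n
\]
converges absolutely and is at most $C^rr^{r/2}$ in modulus. Both statements
are uniform when $\zeta$, the entries and the total variation of the measure
are bounded. If $\det(1-\zeta K)\ne0$, the sum is
\[
\det(1-\zeta K)\ \det_{i,j\le r}\Bigl(\mathsf a_{ij}
+\zeta\int_\Omega\mathsf b_i\,(1-\zeta K)^{-1}\mathsf c_j\Bigr).
\]
\end{lem}
\begin{proof}
The bound follows from Hadamard's inequality and
$(r+n)^{r+n}\le2^{r+n}r^rn^n$. The series is the Fredholm expansion of the
determinant of
$\left(\begin{smallmatrix}\mathsf a&-\zeta\mathsf b\\ \mathsf c&1-\zeta K
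\end{smallmatrix}\right)$, and the last expression is its Schur complement
formula.
\end{proof}

Let $P_x$ be multiplication by the indicator function of $(0,x)$, and put
$S_x=1-2P_x$. In $\langle J|\psi(x)|I\rangle$ all the signs in (\ref{wave})
cancel except $\prod_l\sgn(z_l-x)$. We expand the determinant belonging to $J$
and integrate column by column. For $|I|=|J|+1$ this gives
\begin{equation}\label{ffbox}
\langle J|\psi(x)|I\rangle=
\det\Bigl(e_i(x),\ (e_i,S_xe_j)_{j\in J}\Bigr)_{i\in I}.
\end{equation}
Every column but the first has norm at most one, so the square of
(\ref{ffbox}) is at most $\sum_{i\in I}e_i(x)^2$. The $e_i$ are uniformly
bounded at fixed $L$. Hence (\ref{GL}) converges absolutely.

On the half-line, let $B_x=1-2\Theta$ act on $C[0,x]$, and define
\[
D(x)=\det B_x,\qquad f_p(x)=(B_x^{-1}\varphi_p)(x),\qquad
M_x(p,k)=\int_0^x\varphi_k\,B_x^{-1}\varphi_p\,dy .
\]
The function $f_p$ is a Gelfand--Levitan transform of $\varphi_p$, as used by
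Dyson \cite{Dy} for the kernels (\ref{sine}). For $m+1$ particles and $m$ holes
the thermal form factor is
\begin{equation}\label{F}
F_x(p_0,\dots,p_m|k_1,\dots,k_m)=D(x)\,\Delta_x,\qquad
\Delta_x=\det\Bigl(f_{p_i}(x),\,M_x(p_i,k_1),\dots,M_x(p_i,k_m)\Bigr)_{0\le i\le m}.
\end{equation}
In particular $F_x(p)=D(x)f_p(x)$.

Put $l_0(g)=g(x)$ and $l_j(g)=\int_0^x\varphi_{k_j}g\,dy$. Then $F_x$ is the
series of Lemma~\ref{border} with
\[
K=\Theta,\quad\zeta=2,\quad \mathsf a_{ij}=l_i(\varphi_{p_j}),\quad
\mathsf b_i(z)=l_i(\Theta(\cdot,z)),\quad \mathsf c_j=\varphi_{p_j}.
\]
After rescaling $[0,x]$ to $[0,1]$, all entries are entire in all variables.
The same argument applies to $D$ and $DM_x$. This proves the following.

\begin{lem}\label{entire}
The functions $D$, $DM_x$ and $F_x$ are entire in $x$ and in the momenta, and
$D(0)=1$. For $x$ in a compact real interval and momenta in a fixed horizontal
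strip,
\[
|F_x(p_0,\dots,p_m|k_1,\dots,k_m)|\le C^{m+1}(m+1)^{(m+1)/2}.
\]
\end{lem}

We also record three identities. For $x>0$ with $D(x)\neq0$ let
$g=2B_x^{-1}\Theta(\cdot,x)$. Differentiating the equation for
$B_x^{-1}\varphi_p$ gives $\partial_x(B_x^{-1}\varphi_p)=f_p(x)\,g$. Together
with the symmetry of $\Theta$ and the usual formula for the derivative of a
Fredholm determinant, this yields
\begin{equation}\label{ids}
f_k(x)=\varphi_k(x)+\int_0^xg\,\varphi_k\,dy,\qquad
g(x)=-\frac{D'(x)}{D(x)},\qquad
\partial_xM_x(p,k)=f_p(x)f_k(x).
\end{equation}

\section{Correlation Functions}

Our aim in this section is to perform the sums in (\ref{GL}) and take the
limits in (\ref{G}). The summation follows the standard route of
\cite{KS,K2,Pa}. We then rewrite the result with a block matrix, a device
familiar from determinantal processes \cite{BR}.

Put $X=e^{it(A_L-h)}$ and $Y=e^{-(1/T+it)(A_L-h)}$, and let $Y_j$ be the
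eigenvalues of $Y$. Both operators are trace class with continuous kernels.
Write $S_l=S_{x_l}$. By (\ref{ffbox}) and the Cauchy--Binet formula,
\begin{equation}\label{CB}
ZG_L=\sum_J\ \prod_{j\in J}Y_j\ \det_{j,j'\in J}
\begin{pmatrix}X(x_1,x_2)&(XS_2e_{j'})(x_1)\\
(XS_1e_j)(x_2)&(e_j,S_1XS_2e_{j'})\end{pmatrix}.
\end{equation}
For the moment replace $S_l$ by $1-\zeta P_{x_l}$. Apply Lemma~\ref{border} on
the set of indices, with the measure $(Y_j)$. It shows that the right side of
(\ref{CB}) is entire in $\zeta$, and that for small $\zeta$ it equals
\begin{equation}\label{CB2}
\det(1+XS_2YS_1)\,\bigl[(1+XS_2YS_1)^{-1}X\bigr](x_1,x_2).
\end{equation}
Introduce
\[
\mathsf L=\begin{pmatrix}0&X\\-Y&0\end{pmatrix},\qquad
\mathsf P=\begin{pmatrix}P_{x_1}&0\\0&P_{x_2}\end{pmatrix},\qquad
\mathsf K_L=(1+\mathsf L)^{-1}\mathsf L
=\frac1{1+XY}\begin{pmatrix}XY&X\\-Y&XY\end{pmatrix}.
\]
We have $\det(1+\mathsf L)=Z$ and
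\[
\begin{pmatrix}1&XS_2\\-YS_1&1\end{pmatrix}
=(1+\mathsf L)(1-\zeta\mathsf K_L\mathsf P).
\]
Hence (\ref{CB2}) equals
\[
Z\det(1-\zeta\mathsf K_L\mathsf P)\,
\bigl[(1-\zeta\mathsf K_L\mathsf P)^{-1}\mathsf K_L\bigr]_{12}(x_1,x_2).
\]

Let $\Omega=[0,x_1]\sqcup[0,x_2]$, and let $\mathbf x_1,\mathbf x_2\in\Omega$
be the right endpoints of the two components. A $2\times2$ matrix kernel is a
scalar kernel on $\Omega$. We expand the last expression by Lemma~\ref{border}
and continue to $\zeta=2$. The result is $G_L=\mathcal D[\mathsf K_L]$, where
\begin{equation}\label{minor}
\mathcal D[\mathsf K]=\sum_{n\ge0}\frac{(-2)^n}{n!}\int_{\Omega^n}
\det\begin{pmatrix}\mathsf K(\mathbf x_1,\mathbf x_2)&\mathsf K(\mathbf x_1,z_{l'})\\
\mathsf K(z_l,\mathbf x_2)&\mathsf K(z_l,z_{l'})\end{pmatrix}dz_1\cdots dz_n .
\end{equation}
This series is continuous under bounded pointwise convergence of the kernel. In
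particular the formula persists at $T=0$.

Now let $L\to\infty$. Each entry of $\mathsf K_L$ has the form
\[
\int\phi(E)\,\varphi_{\sqrt E}(y)\varphi_{\sqrt E}(z)\,d\rho_L(E),\qquad
\phi=\vartheta,\quad(1-\vartheta)e^{it(E-h)}\quad\text{or}\quad
-\vartheta e^{-it(E-h)},
\]
where $\rho_L$ is the spectral measure of $A_L$ and $\vartheta$ is taken at
$k=\sqrt E$. We use two facts from Weyl's theory in the limit point case
\cite[Ch.~9]{CL}: the measures $\rho_L$ converge vaguely to the half-line
spectral measure, and $\int(1+E^2)^{-1}d\rho_L$ stays bounded. The spectra of
$A_L$, $L\ge1$, have a common lower bound. The functions $\phi$ decay
exponentially as $E\to\infty$. They are continuous, except at $E=h$ when $T=0$,
and the limit measure has no atom there. So the kernels converge boundedly on
$\Omega$.

For $\Re t>0$ we may move the limiting integrals to the contours of Section 2.
The limit $\Im t\downarrow0$ then follows by dominated convergence. We have
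proved the next statement.

\begin{thm}\label{fredholm}
For every $h_0\in\mathbb R\cup\{\infty\}$, $T\ge0$, $x_1,x_2\geq0$ and $t>0$,
the limit (\ref{G}) exists and is the Fredholm minor
\[
G(x_1,x_2,t)=\mathcal D[\mathsf K],\qquad
\mathsf K=\begin{pmatrix}\Theta&U\\-W&\Theta\end{pmatrix}.
\]
\end{thm}

The time enters only through the off-diagonal blocks, and we now expand in
them. Suppose that $D(x_1)D(x_2)\ne0$, and multiply $\nu$, hence $W$, by a small
parameter. The operator $V=B_{x_1}^{-1}UB_{x_2}^{-1}$ has the kernel
\[
V(y,z)=\int(B_{x_1}^{-1}\varphi_p)(y)\,(B_{x_2}^{-1}\varphi_p)(z)\,d\mu(p).
\]
Block elimination in $1-2\mathsf K$ gives
\[
\mathcal D[\mathsf K]=D(x_1)D(x_2)\,\det(1+4VW)\,
\bigl[(1+4VW)^{-1}V\bigr](x_1,x_2).
\]
By (\ref{kernels}), $W$ factors through functions of the hole momentum $k$.
Therefore $\det(1+\zeta VW)[(1+\zeta VW)^{-1}V](x_1,x_2)$ is the sum in
Lemma~\ref{border}, with $-\zeta$ in place of $\zeta$, with the measure $\nu$,
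and with
\[
\begin{pmatrix}\mathsf a&\mathsf b(k')\\ \mathsf c(k)&K(k,k')\end{pmatrix}
=\int\begin{pmatrix}f_p(x_1)\\M_{x_1}(p,k)\end{pmatrix}
\bigl(f_p(x_2),\ M_{x_2}(p,k')\bigr)\,d\mu(p).
\]
The integral form of the Cauchy--Binet formula now gives
\begin{equation}\label{resum}
\det(1+\zeta VW)\bigl[(1+\zeta VW)^{-1}V\bigr](x_1,x_2)
=\sum_{m\ge0}\frac{\zeta^m}{m!\,(m+1)!}\int\Delta_{x_1}\Delta_{x_2}
\prod_{i=0}^md\mu(p_i)\prod_{j=1}^md\nu(k_j).
\end{equation}
Set $\zeta=4$ and multiply by $D(x_1)D(x_2)$. By Lemma~\ref{entire} the
resulting series, like (\ref{minor}), is entire in the small parameter and
continuous in $x_1,x_2$. The zeros of $D$ are isolated. So both auxiliary
restrictions can be dropped, and we obtain the following expansion.

\begin{thm}\label{series}
In the setting of Theorem~\ref{fredholm},
\begin{equation}\label{FF}
G(x_1,x_2,t)=\sum_{m\ge0}\frac{4^m}{m!\,(m+1)!}\int F_{x_1}(p|k)\,F_{x_2}(p|k)
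\prod_{i=0}^md\mu(p_i)\prod_{j=1}^md\nu(k_j).
\end{equation}
For bounded $x_1,x_2$ the $m$th term is at most
$C^{m+1}\|\mu\|^{m+1}\|\nu\|^m/m!$ in modulus, where $\|\cdot\|$ is the total
variation.
\end{thm}

\section{Form Factors Far from the Wall}

We turn to the behaviour of $F_x$ for large $x$. In this section and the next,
$T>0$, $h\ne0$ and $0\le h_0\le\infty$. We reduce the equation for $f_k$ to one
with an exponentially small Hankel operator. This is the classical Wiener--Hopf
strategy; compare \cite{GC}. Set
\[
\sigma(k)=1-2\vartheta(k)=\tanh\frac{k^2-h}{2T},\qquad
r(k)=\frac{c(k)}{c(-k)}=\frac{k-ih_0}{k+ih_0}.
\]
In the closed upper half-plane $r(k)$ and $1/c(-k)$ are holomorphic, and
$|r|\le1$. In the strip $|\Im k|<\delta_0$ the only zeros of $\sigma$ are
$\pm q$. They are real when $h>0$, so we remove them before factorizing.

Write $\hat\phi(y)=\frac1{2\pi}\int_{\mathbb R}\phi(k)e^{iky}dk$, and define
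\begin{equation}\label{beta}
\lambda(k)=\log\Bigl(\frac{k^2+1}{k^2-h}\,\sigma(k)\Bigr),\qquad
\beta(k)=(1+ik)\exp\Bigl(-\int_0^\infty\hat\lambda(y)e^{-iky}dy\Bigr)
\quad(\Im k\le0).
\end{equation}
The function $\lambda$ is even and real on $\mathbb R$. It is holomorphic and
$O(k^{-2})$ in a strip. So $\hat\lambda$ is continuous and decays
exponentially, and
\begin{equation}\label{fact}
\beta(k)\beta(-k)=\frac{k^2-h}{\sigma(k)} .
\end{equation}
This relation continues $\beta$, without zeros or poles, to $\Im k<\delta_0$.
Fix $\max(\kappa,\eta)<\delta_1<\delta<\delta_0$. Then
$|\beta(k)|\asymp1+|k|$ for $\Im k\le\delta$. As $v\to+\infty$ we have
$\beta(-iv)=v+b+o(1)$, where
\begin{equation}\label{xi}
b=1-\hat\lambda(0)=\kappa+\frac1\xi,\qquad
\frac1\xi=-\frac1{2\pi}\int_{\mathbb R}\log|\sigma(k)|\,dk>0 .
\end{equation}

For a function $n$ put
\begin{equation}\label{u}
\mathcal R_k[n]=c(k)\beta(k)e^{ikx}n(k)+c(-k)\beta(-k)e^{-ikx}n(-k),\qquad
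u(x)=\mathcal R_q[1].
\end{equation}
Then $u''=-hu$. For $h>0$ we have $u(x)=2\sqrt{2T}\,|c(q)|\cos(qx+\theta)$,
where $\theta=\arg(c(q)\beta(q))$.

Let $\Sigma$ be the half-strip $\Re x\ge x_0$, $|\Im x|\le1$, with $x_0$ large.
When $h>0$ we remove from it disjoint open discs of a fixed small radius around
the zeros of $u$, and we choose $x_0$ so that the left edge misses these discs.
On $\Sigma$ we have $|u|\asymp e^{\kappa\Re x}$, and $u'/u$ is bounded. Every
point of $\Sigma$ is joined to the line $\Im x=1$ by a path in $\Sigma$ of
bounded length.

Finally let $\varphi^0_k(x)=\cos kx$ for $a=0$ and $\varphi_k^0(x)=\sin(kx)/k$
for $a=1$. For $x\neq0$,
\begin{equation}\label{phi0}
|\varphi^0_k(x)|\le|x|^ae^{|kx|},\qquad
|\partial_x\varphi^0_k(x)|\le|k|^{1-a}e^{|kx|},\qquad
|k|^{1-a}\le|x|^{a-1}e^{|kx|}.
\end{equation}

\begin{lem}\label{WH}
If $x_0$ is large enough, there is a constant $C_0\ne0$ such that, uniformly
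for $x\in\Sigma$ and $k\in\Gamma\cup\overline\Gamma$,
\begin{align}
D(x)&=C_0\,e^{-bx}u(x)\bigl(1+O(e^{-2\delta\Re x})\bigr),\label{Das}\\
f_k(x)&=-\frac{\beta(0)}h\Bigl(\frac{u'(x)}{u(x)}+O(e^{-2\delta\Re x})\Bigr)
\varphi^0_k(x)+O\bigl(|k|^{1-a}e^{|kx|}\bigr).\label{fas}
\end{align}
\end{lem}
\begin{proof}
{\it Step 1.} Let $x>0$ and $D(x)\ne0$. Extend the function $g$ of (\ref{ids})
to all $y\ge0$ by
\[
g(y)=2\Theta(y,x)+2\int_0^x\Theta(y,z)g(z)\,dz
=2\int\vartheta(k)f_k(x)\varphi_k(y)\,d\rho(k)
=\frac1\pi\int_{\mathbb R}\frac{\vartheta(k)f_k(x)}{c(-k)}\,e^{iky}dk .
\]
Shifting the last contour upwards gives $g(y)=O(e^{-\delta'y})$ for every
$\delta'<\delta_0$. The inversion formula of the eigenfunction expansion gives
$\int_0^\infty g\varphi_k\,dy=2\vartheta(k)f_k(x)$. Subtracting this from the
first identity in (\ref{ids}), we find
\[
\sigma(k)f_k(x)=\varphi_k(x)-\int_x^\infty g\,\varphi_k\,dy .
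\]
Define, for $\Im k>-\delta_0$,
\[
\omega(k)=1-\int_0^\infty g(x+y)e^{iky}dy,\qquad n(k)=\beta(-k)\,\omega(k).
\]
By (\ref{fact}) the previous equation becomes
\begin{equation}\label{fn}
(k^2-h)f_k(x)=\mathcal R_k[n],\qquad|\Im k|<\delta_0 .
\end{equation}
For $\Im k\ge-\delta$ the function $\omega$ is bounded and $n(k)=O(1+|k|)$. By
the second identity in (\ref{ids}), as $v\to+\infty$,
\begin{equation}\label{w}
n(iv)=v+w+o(1),\qquad w=b+D'(x)/D(x).
\end{equation}

{\it Step 2.} For $0\le y\le x$ the function
$e^{-ikx}\varphi_k(y)/c(k)=e^{-ik(x-y)}+r(-k)e^{-ik(x+y)}$ is bounded and
holomorphic in $\Im k<0$. By (\ref{ids}) the same holds for
$e^{-ikx}f_k(x)/c(k)$. Hence
\[
\tilde n(k)=\frac{k^2-h}{\beta(k)}\left(\frac{e^{-ikx}f_k(x)}{c(k)}
-r(-k)e^{-2ikx}\omega(-k)\right)
\]
is holomorphic and $O(1+|k|)$ in $\Im k<0$. Near the line $\Im k=-\delta$,
equations (\ref{fact}) and (\ref{fn}) give
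\[
\tilde n(k)-n(k)=2\vartheta(k)\,r(-k)\frac{\beta(-k)}{\beta(k)}\,e^{-2ikx}n(-k).
\]
This difference has Gaussian decay. Add its Cauchy integral over that line to
$n$ above the line and to $\tilde n$ below it. The result is an entire function
of linear growth, which equals $-ik+w$ by (\ref{w}). After reflecting the
integration variable we obtain
\begin{equation}\label{inteq}
n=-ik+w+\mathcal C_xn,\qquad
(\mathcal C_xn)(k)=\frac1{\pi i}\int_{\mathbb R+i\delta}
\vartheta(p)\,r(p)\frac{\beta(p)}{\beta(-p)}\,\frac{e^{2ipx}n(p)}{p+k}\,dp .
\end{equation}

{\it Step 3.} Consider holomorphic functions on $\Im k>-\delta_1$ with the norm
$\|n\|=\sup|n(k)|/(1+|k|)$. Because $\vartheta$ has Gaussian decay,
$\mathcal C_x$ is holomorphic in $x$, and
\[
\sup_k|(\mathcal C_xn)(k)|\le Ce^{-2\delta\Re x}\|n\|\qquad(|\Im x|\le2).
\]
So for large $x$ we have $n=n_0+wn_1$, where
\[
n_0=(1-\mathcal C_x)^{-1}(-ik)=-ik+O(e^{-2\delta\Re x}),\qquad
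n_1=(1-\mathcal C_x)^{-1}1=1+O(e^{-2\delta\Re x}).
\]
With this $n$, (\ref{fn}) extends to $\Re x>x_0-1$, $|\Im x|<2$ as an identity
of meromorphic functions of $x$. At $k=q$ it reads
\[
0=-u'+O(e^{(\kappa-2\delta)\Re x})
+w\,\bigl(u+O(e^{(\kappa-2\delta)\Re x})\bigr).
\]
Hence $w=u'/u+O(e^{-2\delta\Re x})$ on $\Sigma$. In particular $D$ has no zero
in $\Sigma$, and the logarithmic derivative of $De^{bx}/u$ is
$O(e^{-2\delta\Re x})$. Integrating it from $x$ to $+\infty+i$ proves
(\ref{Das}).

{\it Step 4.} On $\Sigma$ the norm $\|n\|$ is bounded and
$n(0)=u'/u+O(e^{-2\delta\Re x})$. Put
$\phi(k)=2(ik)^ac(k)\beta(k)n(k)/(k^2-h)$. Then (\ref{fn}) says
\[
f_k(x)=\frac{\phi(k)e^{ikx}+(-1)^a\phi(-k)e^{-ikx}}{2(ik)^a},\qquad
\phi(0)=-\frac{\beta(0)n(0)}h .
\]
Uniformly in $x\in\Sigma$, the function $\phi$ is holomorphic and bounded near
$k=0$, and it is $O(1+|k|)$ on $\pm\Gamma$ and $\pm\overline\Gamma$. Here we use
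that these contours avoid $\pm q$. Thus $|\phi(\pm k)-\phi(0)|\le C|k|$, and
(\ref{fas}) follows.
\end{proof}

Next we evaluate $C_0$. For $h<0$ and $h_0=0,\infty$ this amounts to a known
Szeg\H o type formula \cite{BE}.

\begin{lem}\label{const}
For both signs of $h$,
\begin{equation}\label{C0}
C_0=\frac{2\sqrt{\beta(0)}}{\beta(-i)}\,
\exp\Bigl(\frac12\int_0^\infty y\,\hat\lambda(y)^2dy\Bigr)\times
\begin{cases}1/\beta(0),&h_0=0,\\ h_0/\beta(-ih_0),&0<h_0<\infty,\\
1,&h_0=\infty.\end{cases}
\end{equation}
\end{lem}
\begin{proof}
First let $h=-\kappa^2<0$, so that $\ell=\log\sigma$ is a real even Schwartz
function. On $L^2(0,\infty)$ the operator $1-2\Theta$ is positive definite. Its
logarithm has the kernel $\hat\ell(y-z)+\widehat{r\ell}(y+z)$. The second term
is a trace class Hankel operator $\mathsf H_{h_0}$. Using
$r(k)=1-2h_0\int_0^\infty e^{iky-h_0y}dy$ for $0<h_0<\infty$, and $r=\pm1$ for
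$h_0=0,\infty$, we get
\[
\tr\mathsf H_{h_0}=-\frac{\ell(0)}4+\int_0^\infty e^{-h_0y}\hat\ell(y)\,dy ,
\qquad \tr\mathsf H_0+\tr\mathsf H_\infty=0 .
\]

For two boundary parameters $h_0,h_0'$ the operators $1-2\Theta$ differ by a
trace class operator, and the inverses of their truncations converge strongly.
We also have $\det(e^{-B'}e^B)=e^{\tr(B-B')}$ for bounded $B,B'$ with trace
class difference. Therefore
\[
\lim_{x\to\infty}D_{h_0}(x)/D_{h_0'}(x)
=\exp\bigl(\tr\mathsf H_{h_0}-\tr\mathsf H_{h_0'}\bigr).
\]
Splitting into even and odd functions shows that $D_0(x)D_\infty(x)$ is the
Wiener--Hopf determinant with symbol $e^\ell$ on $(-x,x)$. By the Kac--Akhiezer
formula \cite[Ch.~10]{BS}, that determinant is asymptotic to
$\exp(2x\hat\ell(0)+\int_0^\infty y\hat\ell(y)^2dy)$. Since $D>0$, we conclude
that
\begin{equation}\label{KA}
D(x)\sim\exp\Bigl(-\frac x\xi+\frac12\int_0^\infty y\,\hat\ell(y)^2dy
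+\tr\mathsf H_{h_0}\Bigr).
\end{equation}

For $y>0$ we have $\hat\ell(y)=\hat\lambda(y)+(e^{-y}-e^{-\kappa y})/y$.
Frullani's integral and (\ref{beta}) then give
\[
e^{\frac12\int_0^\infty y\hat\ell^2dy}
=e^{\frac12\int_0^\infty y\hat\lambda^2dy}\,
\frac{\beta(-i\kappa)}{\sqrt\kappa\,\beta(-i)},\qquad
e^{\tr\mathsf H_{h_0}}=\sqrt{\frac{\beta(0)}\kappa}\ \frac{h_0+\kappa}{\beta(-ih_0)} ,
\]
where the last fraction is $1$ for $h_0=\infty$. On the other hand
$u(x)\sim c(-i\kappa)\beta(-i\kappa)e^{\kappa x}$. Comparing (\ref{KA}) with
(\ref{Das}) gives (\ref{C0}) for $h<0$.

We reach $h>0$ by continuation. The functions $D,\beta,b,u$ and the right side
of (\ref{C0}) are holomorphic in $h$ in a complex neighbourhood of the real
axis. Steps 1--3 above remain valid there, with $\delta_1,\delta$ chosen
locally constant, wherever $|u|\asymp e^{\kappa\Re x}$. For $\Im h\ge0$,
$h\ne0$, take $q$ in the closed first quadrant and write
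\[
u(x)=c(-q)\beta(-q)e^{-iqx}\Bigl(1+r(q)\frac{\beta(q)}{\beta(-q)}e^{2iqx}\Bigr).
\]
Let $x=v+i$ with $v$ large. Locally uniformly in $h$, the second term in the
bracket has modulus at most a constant less than one. This is clear near a point
with $\Im q>0$. Near a point $q>0$ it holds because $|e^{2iqx}|\le e^{-2\Re q}$,
while $|r(q)\beta(q)/\beta(-q)|=1$ for real $q$.

Hence the limit $C_0=\lim_{v\to\infty}D(x)e^{bx}/u(x)$ is locally uniform in
$h$. So $C_0$ is holomorphic just above the real axis and continuous up to
$\mathbb R\setminus\{0\}$. The difference of the two sides of (\ref{C0})
vanishes for $h<0$. By the reflection principle it vanishes identically.
\end{proof}

We now estimate $M_x$ for $x\in\Sigma$ and $p,k\in\Gamma\cup\overline\Gamma$.
Integrate $\partial_yM_y=f_p(y)f_k(y)$ from $x_0+i$ to $x$, along a path in
$\Sigma$ of length $O(|x|)$. Put $w_0=u'/u$, so that $w_0^2=-h-w_0'$, and
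abbreviate $\mathsf e=e^{C(|p|+|k|)|x|}$. By (\ref{phi0}) and (\ref{fas}), on
this path
\[
f_p(y)f_k(y)=\frac{\beta(0)^2}{h^2}\bigl(-h-w_0'(y)\bigr)\varphi^0_p(y)\varphi^0_k(y)
+O\Bigl(\bigl(|x|^{2a-1}+|x|^{2a}e^{-2\delta\Re y}\bigr)\mathsf e\Bigr).
\]
The error integrates to $O(|x|^{2a}\mathsf e)$. So does the term with $w_0'$,
after an integration by parts, because $w_0$ is bounded. The initial value
$M_{x_0+i}$ and the integral $\int_0^{x_0+i}\varphi_p^0\varphi_k^0\,dy$ are
$O(\mathsf e)$. Since $\beta(0)^2=-h/\sigma(0)$, we obtain
\begin{equation}\label{Mas}
M_x(p,k)=\frac{M^0_x(p,k)}{\sigma(0)}+O\bigl(|x|^{2a}\mathsf e\bigr),\qquad
M^0_x(p,k)=\int_0^x\varphi^0_p\varphi^0_k\,dy=O\bigl(|x|^{2a+1}\mathsf e\bigr).
\end{equation}

Let $\Delta^0_x$ be the determinant in (\ref{F}) with $\varphi^0_p$ and $M_x^0$
in place of $f_p$ and $M_x$. Define the amplitude
\begin{equation}\label{A}
\mathcal A(x)=-\frac{C_0\,\beta(0)}h\,e^{-bx}u'(x)=O(e^{-\Re x/\xi}).
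\end{equation}
In (\ref{F}), divide the $i$th row by $e^{C|p_ix|}$, the first column by
$|x|^a$, and the column of $k_j$ by $|x|^{2a+1}e^{C|k_jx|}$. By (\ref{fas}) and
(\ref{Mas}), the entries become bounded and differ from their leading terms by
$O(1/|x|)$. We replace the columns one at a time, and use Hadamard's inequality
and (\ref{Das}). This gives the bound (\ref{Fas}) below on $\Sigma$, with
$\Re x$ in the decaying exponential and $|x|$ elsewhere.

The difference being estimated is entire in $x$, by Lemma~\ref{entire}. The
maximum principle therefore extends the bound into the removed discs. For
$1\le x\le x_0$ it follows directly from Lemma~\ref{entire}. We have proved the
following.

\begin{prop}\label{far}
For all real $x\ge1$, all $m\ge0$, and all $p_i\in\Gamma$,
$k_j\in\overline\Gamma$,
\begin{equation}\label{Fas}
\bigl|F_x(p|k)-\mathcal A(x)\,\sigma(0)^{-m}\Delta^0_x\bigr|\le
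\frac{\mathcal B_x}x,\qquad
\bigl|\mathcal A(x)\,\sigma(0)^{-m}\Delta^0_x\bigr|\le\mathcal B_x,
\end{equation}
where
\[
\mathcal B_x=C^{m+1}(m+1)^{(m+1)/2}\,x^{a+(2a+1)m}\,e^{-x/\xi}
\exp\Bigl(Cx\sum_i|p_i|+Cx\sum_j|k_j|\Bigr).
\]
\end{prop}

\section{Crossover Asymptotics}

In this section we sum the series (\ref{FF}) in the range
$1\le x_1,x_2\le\Lambda\sqrt t$, where $\Lambda$ is fixed. Put $s=x_1x_2/2t$.
When $s$ is of order one, all terms of the series have the same order in $t$.

On $\Gamma$ and $\overline\Gamma$, respectively, introduce
\[
d\mu^0=\frac2\pi(1-\vartheta(0))\,e^{it(p^2-h)}p^{2a}dp,\qquad
d\nu^0=\frac2\pi\vartheta(0)\,e^{-it(k^2-h)}k^{2a}dk .
\]
Then $|d\mu|\le C|d\mu^0|$ and $|d\mu-d\mu^0|\le C|p|^2|d\mu^0|$. We have
$|e^{itp^2}|=e^{-t|p|^2}$ on the slanted part of $\Gamma$, and
$|e^{itp^2}|\le e^{-t\eta|p|}$ on the horizontal part. Hence for large $t$
\begin{equation}\label{mass}
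\int e^{C(x_1+x_2)|p|}\bigl(|d\mu|+|d\mu^0|\bigr)=O(t^{-a-1/2}),\qquad
\int e^{C(x_1+x_2)|p|}\,|d\mu-d\mu^0|=O(t^{-a-3/2}).
\end{equation}
The same bounds hold for $\nu$ and $\nu^0$.

By (\ref{Fas}) and (\ref{mass}), the $m$th term of (\ref{FF}), with absolute
values inside the integral, is at most
\begin{equation}\label{major}
\frac{C^{m+1}(m+1)^{m+1}}{m!\,(m+1)!}\ t^{-1/2}\,s^{a+(2a+1)m}\,e^{-(x_1+x_2)/\xi}.
\end{equation}
In that term replace each $F_{x_l}$ by
$\mathcal A(x_l)\sigma(0)^{-m}\Delta^0_{x_l}$. Then replace the $2m+1$ measures,
one at a time, by $\mu^0$ or $\nu^0$. The total error is at most (\ref{major}),
with a larger $C$, times $x_1^{-1}+x_2^{-1}+t^{-1}$. Here
$t^{-1}\le\Lambda^2/x_1$ and $s\le\Lambda^2/2$, so the errors are summable in
$m$. Thus
\begin{equation}\label{GG0}
G=\mathcal A(x_1)\mathcal A(x_2)\,G^0
+O\Bigl(t^{-1/2}s^ae^{-(x_1+x_2)/\xi}\bigl(x_1^{-1}+x_2^{-1}\bigr)\Bigr),
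\end{equation}
where $G^0$ is the right side of (\ref{resum}) formed with
$\Delta^0,\mu^0,\nu^0$ and $\zeta=4/\sigma(0)^2$.

We now read (\ref{resum}) backwards, with $B_x=1$ and $\varphi=\varphi^0$. The
operators $V$ and $W$ become $(1-\vartheta(0))e^{-iht}\mathcal E$ and
$\vartheta(0)e^{iht}\mathcal E^*$. Here $\mathcal E:L^2(0,x_2)\to L^2(0,x_1)$
has the kernel
\[
\mathcal E(y,z)=\frac2\pi\int_\Gamma e^{itp^2}\tau_a(py)\tau_a(pz)\,dp
=\frac{e^{i\pi(2a+1)/4}}{\sqrt{\pi t}}\,e^{-i(y^2+z^2)/4t}\,
\tau_a\Bigl(\frac{yz}{2t}\Bigr).
\]
We have $4\vartheta(0)(1-\vartheta(0))/\sigma(0)^2=\gamma>0$, so
$1+\gamma\mathcal E\mathcal E^*$ is invertible, and
\[
G^0=(1-\vartheta(0))\,e^{-iht}\det(1+\gamma\mathcal E\mathcal E^*)\,
\bigl[(1+\gamma\mathcal E\mathcal E^*)^{-1}\mathcal E\bigr](x_1,x_2).
\]
Conjugate by $e^{iy^2/4t}$ and substitute $v=yx_2/2t$. Then
$\mathcal E\mathcal E^*$ becomes the operator on $(0,s)$ with the kernel
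\[
\frac2\pi\int_0^1\tau_a(vz)\tau_a(v'z)\,dz=K_a(v,v'),
\]
and $\mathcal E(\cdot,x_2)$ becomes a multiple of $\tau_a$. Inserting this in
(\ref{GG0}) proves our main result.

\begin{thm}\label{main}
Let $T>0$, $h\ne0$, $0\le h_0\le\infty$ and $\Lambda>0$. For all sufficiently
large $t$, uniformly in $1\le x_1,x_2\le\Lambda\sqrt t$,
\begin{multline*}
\langle\psi(x_1,0)\psi^\dagger(x_2,t)\rangle_T
=\frac{e^{i\pi(2a+1)/4}}{(1+e^{h/T})\sqrt{\pi t}}\;e^{-iht-i(x_1^2+x_2^2)/4t}\\
\times\left\{\mathcal A(x_1)\mathcal A(x_2)\,\Phi_a(s)
+O\Bigl(s^a\,e^{-(x_1+x_2)/\xi}\Bigl(\frac1{x_1}+\frac1{x_2}\Bigr)\Bigr)\right\},
\qquad s=\frac{x_1x_2}{2t}.
\end{multline*}
Here $\Phi_a$ is given by (\ref{Phi}), $\xi$ by (\ref{xi}) and $\mathcal A$ by
(\ref{A}). Explicitly,
\[
\mathcal A(x)=C_0\,\beta(0)\,e^{-x/\xi}\times
\begin{cases}
2\sqrt{2T}\,q^{-1}|c(q)|\,\sin(qx+\theta),&h>0,\\[3pt]
\kappa^{-1}\bigl(c(-i\kappa)\beta(-i\kappa)-c(i\kappa)\beta(i\kappa)e^{-2\kappa x}\bigr),&h<0,
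\end{cases}
\]
with $\beta$ from (\ref{beta}), $C_0$ from (\ref{C0}) and
$\theta=\arg(c(q)\beta(q))$.
\end{thm}

All walls with $0<h_0\le\infty$ thus share one crossover function, and it
depends on $h$ and $T$ only through $|h|/T$.

To identify $\Phi_a$ we use a theorem of C.A.~Tracy and H.~Widom \cite{TW}. Let
$K$ be the operator on $(0,S)$ with the kernel
$\frac\zeta4\int_0^1J_\alpha(\sqrt{yv})J_\alpha(\sqrt{zv})\,dv$, where
$\alpha>-1$. Put
$Q(S)=\sqrt\zeta\,[(1-K)^{-1}J_\alpha(\sqrt{\,\cdot\,})](S)$. Their theorem
states that
\begin{gather*}
S(Q^2-1)(SQ')'=Q(SQ')^2+\tfrac14(S-\alpha^2)Q+\tfrac14SQ^3(Q^2-2),\\
\det(1-K)=\exp\Bigl(-\frac14\int_0^S\log\frac Sy\ Q(y)^2dy\Bigr).
\end{gather*}
They also show that the substitution $Q(s^2)=(1+y(s))/(1-y(s))$ turns the
differential equation into a case of Painlev\'e~V. The identities are analytic
in $\zeta$, so we may take $\zeta=-\gamma$. For $\alpha=a-\frac12$ we have
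$\tau_a(v)=\sqrt{\pi v/2}\,J_\alpha(v)$, and the change of variable $y=v^2$
turns $K$ into $-\gamma K_a$. Writing $Q(s^2)=i\sinh\chi(s)$, we obtain the
following.

\begin{cor}
Define the real function $\chi$ by
$\sinh\chi(s)=\sqrt{2\gamma/\pi s}\,[(1+\gamma K_a)^{-1}\tau_a](s)$. It solves
\[
\chi''+\frac{\chi'}s+\frac12\sinh2\chi=\frac{\sinh\chi}{4s^2\cosh^3\chi},\qquad
\sinh\chi\sim\sqrt{\frac{2\gamma}\pi}\;s^{a-1/2}\quad(s\to0),
\]
which is a form of the fifth Painlev\'e equation, and
\[
\Phi_a(s)=\sqrt{\frac{\pi s}{2\gamma}}\ \sinh\chi(s)\,
\exp\Bigl(\int_0^sv\,\log\frac sv\ \sinh^2\chi(v)\,dv\Bigr).
\]
\end{cor}

\section{Degenerate Case}

We finish with the case where $x_1,x_2$ stay bounded, so that $s\to0$. The
series (\ref{FF}) is then dominated by its first term
\[
G_0=\int F_{x_1}(p)F_{x_2}(p)\,d\mu(p).
\]
The restrictions of Sections 5 and 6 on $T$, $h$ and $h_0$ are no longer needed.
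We use the bound in Theorem~\ref{series}, and the fact that $F_x(p)$ is even and
entire in $p$ and bounded on horizontal strips.

Let $T>0$ and $h_0\ge0$. Then $\|\mu\|$ and $\|\nu\|$ are $O(t^{-a-1/2})$, so
$G-G_0=O(t^{-3a-3/2})$. Laplace's method at $p=0$ evaluates $G_0$ up to
$O(t^{-a-3/2})$, by means of
\[
\frac2\pi\int_\Gamma p^{2a}e^{itp^2}dp=\frac{e^{i\pi(2a+1)/4}}{\sqrt{\pi t}\,(2t)^a}.
\]

Let $T>0$ and $h_0<0$. The continuous parts of $\mu$ and $\nu$ have total
variation $O(t^{-3/2})$, and the atoms are bounded. The form factor is
antisymmetric in $p_0,\dots,p_m$, so at most one of these variables can sit at
the atom. Hence the terms with $m\ge1$ sum to $O(t^{-3/2})$. Only the atom in
$G_0$ is of larger order.

Let $T=0$. Then $\mu$ has no atom, $\|\mu\|=O(t^{-1})$ and $\|\nu\|=O(1)$. So
$G-G_0=O(t^{-2})$. Laplace's method at the endpoint $p=q$ evaluates $G_0$ to the
same accuracy. We collect the three cases.

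\begin{thm}\label{fixed}
As $t\to\infty$, the following hold uniformly for $x_1,x_2$ in a bounded subset
of $[0,\infty)$.
\begin{enumerate}
\item For $T>0$ and $0\le h_0\le\infty$,
\[
G=\frac{e^{i\pi(2a+1)/4}\,e^{-iht}}{(1+e^{h/T})\sqrt{\pi t}\,(2t)^a}\,
F_{x_1}(0)F_{x_2}(0)+O(t^{-a-3/2}).
\]
\item For $T>0$ and $h_0<0$,
\[
G=\frac{2|h_0|^3\,e^{-i(h+h_0^2)t}}{1+e^{(h+h_0^2)/T}}\,
F_{x_1}(ih_0)F_{x_2}(ih_0)+O(t^{-3/2}).
\]
\item For $T=0$ and every $h_0$,
\[
G=\frac{i\,F_{x_1}(q)F_{x_2}(q)}{4\pi q\,|c(q)|^2\,t}+O(t^{-2}).
\]
\end{enumerate}
\end{thm}

These orders are attained. For fixed $k$ the function $F_x(k)$ is entire in
$x$, and $F_x(k)=\varphi_k(x)(1+O(x))$ as $x\to0$. So each amplitude vanishes
only at isolated values of $x_1$ or $x_2$. The exponent in case 3 agrees with
the Luttinger liquid prediction reviewed in \cite{ERXP}. The exponent $3/2$ in
case 1 is the one seen numerically for the XX chain in \cite{SNM}.

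Finally, Proposition~\ref{far} with $m=0$ and $p_0=0$ evaluates the amplitude of
case 1 far from the wall.

\begin{cor}
For $T>0$, $h\ne0$ and $0\le h_0\le\infty$,
\[
F_x(0)=x^a\Bigl(\mathcal A(x)+O\bigl(x^{-1}e^{-x/\xi}\bigr)\Bigr),\qquad x\to\infty .
\]
\end{cor}

Since $\Phi_a(s)=s^a(1+O(s))$ as $s\to0$, Theorems~\ref{main} and~\ref{fixed}
match, including their constants.

\end{document}
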